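# Procrustes matching at the information-theoretic threshold in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated clouds of $n$ Gaussian points in $\mathbb R^d$ differ by an unknown relabelling and an unknown orthogonal map. For $1\ll d\le(\log n)^{3/2-\varepsilon}$, we recover the relabelling in polynomial time at the same sharp thresholds as when the orthogonal map is known. The case $d=o(\log n)$ answers an open question of Wang, Wu, Xu and Yolou. In larger polylogarithmic dimension, the algorithm succeeds at squared correlation $(\log n)^{-1/2+\varepsilon}$. A low-degree calculation suggests that the exponents $3/2$ and $1/2$ cannot be improved.

## 1. Introduction

### 1.1 The problem

Let $x_1,\dots,x_n,z_1,\dots,z_n$ be independent $N(0,I_d)$ vectors. We observe the $x_i$ and
$$y_i=\rho\,Qx_{\pi(i)}+s z_i,\qquad s=\sqrt{1-\rho^2}.$$
The permutation $\pi\in S_n$ and the matrix $Q\in O(d)$ are unknown, and $\rho\in(0,1]$ is known. Limits are as $n\to\infty$, and "whp" means with probability tending to one. *Exact recovery* means finding $\pi$ whp. *Almost exact recovery* allows $o(n)$ errors.

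The mutual information of a matched pair, given $Q$, is
$$\mathcal I=\frac d2\log\frac1{1-\rho^2}=\frac d2\log(1+\sigma^{-2}),\qquad \sigma=s/\rho .$$
This problem is called Procrustes matching. It is equivalent to graph matching in the *dot-product model*, where only the two Gram matrices are observed.

### 1.2 Best previous results

**Known $Q$.** Linear assignment achieves exact recovery if $\mathcal I-2\log n\to\infty$. If $d\to\infty$ and $\mathcal I\le(2-\varepsilon)\log n$, no estimator does (Dai, Cullina and Kiyavash [4]; see also [12]). Almost exact recovery requires $\mathcal I\ge(1-o(1))\log n$ [17, §2.2]. These lower bounds also apply when $Q$ is unknown.

**Unknown $Q$, low dimension.** For $d=o(\log n)$, Wang, Wu, Xu and Yolou [17] proved that exact recovery is possible if $\sigma=o(n^{-2/d})$, and almost exact recovery if $\sigma=o(n^{-1/d})$. Their method takes polynomial time for bounded $d$. They write: "For $d$ that grows with $n$, it is an open question to find a polynomial-time algorithm that attains the [...] threshold."

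The best efficient result is due to Gong and Li [7]. For $d=O(\log n)$, it requires $\sigma=o(d^{-3}n^{-2/d})$ and $\sigma=o(d^{-3}n^{-1/d})$, respectively. They also ask whether there is a computational gap when $d\to\infty$.

**Unknown $Q$, high dimension.** Niu, Schramm and Xu [16], improving on [6], obtained exact recovery in polynomial time when $d\ge(\log n)^C$ and $\rho^4\ge\alpha+\varepsilon$. Here $\alpha\approx0.338$ is Otter's constant. Without a limit on running time, they showed that $\rho^2\gtrsim\max\{\log n/d,\sqrt{\log n/n}\}$ suffices.

Huang, Jiao, Li and Li [8] treat a related spherical model in which only thresholded inner products are observed. They handle every fixed $\rho>0$ in time $n^{C(\rho)}$ when $d\ge(\log n)^{L(\rho)}$.

### 1.3 New results

Fix $A\ge1$ and $\varepsilon\in(0,1)$. Our hypothesis is
$$d\to\infty,\qquad d\le(\log n)^A,\qquad \rho^4\ge\min(d,\log n)^{-1+\varepsilon}.\tag{H}$$
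Running times count real arithmetic operations, allowing a $d\times d$ singular value decomposition.

**Theorem 1 (rotation).** Assume (H) and fix $B>0$. A deterministic algorithm running in time $n^{1+o(1)}$ outputs $\hat Q\in O(d)$ such that, whp,
$$\|\hat Q-Q\|_F\le s\,d^{-B}+n^{-1/8}.$$

**Theorem 2 (matching).** Assume (H).

- (a) If $\mathcal I-2\log n\to\infty$, exact recovery is possible in time $O(n^3)$.
- (b) If $(\mathcal I-\log n)/(\rho\sqrt d)\to\infty$, almost exact recovery is possible in time $n^{2+o(1)}$.

Since $\rho^2d\le2\mathcal I$, the condition in (b) holds whenever $\mathcal I\ge(1+\varepsilon)\log n$.

**Corollary 3 (no computational gap).** If $d\to\infty$ and $d\le(\log n)^{3/2-\varepsilon}$, then (a) and (b) hold with no further assumption. Hence the thresholds are $\mathcal I\sim2\log n$ for exact recovery and $\mathcal I\sim\log n$ for almost exact recovery, and both are attained in polynomial time.

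*Proof.* In both cases $\mathcal I\ge\log n$ eventually, so $\rho^2=1-e^{-2\mathcal I/d}\ge\frac12\min(1,\log n/d)$. If $d\le\log n$, this gives $\rho^4\ge\frac14$. Otherwise it gives $\rho^4\ge\frac14(\log n)^{-1+2\varepsilon}$. So (H) holds. The matching lower bounds were quoted in §1.2. ∎

These results improve on previous work in three ways.

1. Since $\mathcal I\ge d\log(1/\sigma)$, the conditions $\sigma=o(n^{-2/d})$ and $\sigma=o(n^{-1/d})$ imply those of (a) and (b), respectively. This answers the questions of [17] and [7].
2. For $\log n\lesssim d\le(\log n)^{3/2-\varepsilon}$, the sharp constants appear to be new even for inefficient estimators. For example, at $d=a\log n$ the exact recovery threshold is $\rho^2=1-e^{-4/a}$, whereas [7] needs $\rho\to1$.
3. For polylogarithmic $d\gg\log n$, exact recovery takes polynomial time whenever
$$\rho^2\ge\max\{(4+\varepsilon)\log n/d,\ (\log n)^{-1/2+\varepsilon}\}.$$
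The polynomial-time guarantees of [8, 16] require $\rho$ bounded away from zero.

Unlike [8, 16], we do not treat dimensions beyond polylogarithmic. Our constants are large, and we make no claim about practical sample sizes.

### 1.4 The idea

We start from the matching step in the network two-sample test of Nguen, Madrid Padilla and Amini [15], who trace it to Leighton and Miller. An eigendecomposition leaves two unknowns: a permutation $P$ and a diagonal sign matrix. Since $P\mathbf 1=\mathbf 1$, the eigenbasis coordinates of the all-ones vector ignore the permutation but transform with the signs. Comparing this *anchor* on the two sides reveals the signs. One linear assignment then reveals $P$.

Here the ambiguity is all of $O(d)$, and the corresponding anchor $\sum_ix_i$ gives only one noisy direction. We construct $m^{(1/2-o(1))m}$ anchors of degree $m$. Each is invariant under relabelling and equivariant under $O(d)$. Their correlation across the two clouds is only about $\rho^m$, but their number compensates once $\rho^4\ge m^{-1+\varepsilon}$.

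Several ingredients have precedents:

- Aggregating many weakly correlated statistics is familiar in graph matching [2, 5, 8, 14, 16].
- Gaussian limits of permutation-invariant sums are used for broken samples [1, 10].
- Tensor contractions as invariant statistics are developed in [11].
- An inefficient estimator in [6] also finds $Q$ before $\pi$.

The main new estimate is Lemma 5.

## 2. The algorithm

**Parameters.** Fix an odd integer $\Delta$ with $\varepsilon\Delta/8\ge2A(2B+7)+2$. Let $V$ be the largest odd integer such that
$$m:=V\Delta\le\min\{d,\ \log n/(\log\log n)^2\}.$$
Then $m=\min(d,\log n)^{1-o(1)}\to\infty$. By (H), for large $n$,
$$m\le d\le m^{2A},\qquad \rho^{-4}\le m^{1-\varepsilon/2},\qquad d^m=n^{o(1)}.\tag{1}$$
Below, $n$ is large, and $C$ denotes constants depending only on $\Delta$.

**Step 1: Hermite tensors.** Let $\mathrm{He}(x)=\mathbb E_g(x+\mathrm ig)^{\otimes\Delta}$, where $g\sim N(0,I_d)$. Compute
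$$T=n^{-1/2}\sum_i\mathrm{He}(x_i),\qquad T'=n^{-1/2}\sum_i\mathrm{He}(y_i).$$
Each tensor is centered. Its covariance is
$$\Sigma_{\alpha\beta}=\#\{\tau\in S_\Delta:\alpha_j=\beta_{\tau(j)}\text{ for all }j\},\qquad \alpha,\beta\in[d]^\Delta.$$
When $Q=I_d$, their cross-covariance is $r\Sigma$, where $r=\rho^\Delta$.

**Step 2: anchors.** Consider $V$ vertices with $\Delta$ *legs* each, so that the set of legs is $L=[V]\times[\Delta]$. Fix a root leg $o\in L$. A *wiring* is a perfect matching $G$ of $L\setminus\{o\}$.

For a colouring $c:L\to[d]$, write $c_u=(c(u,1),\dots,c(u,\Delta))$. Define $v_G(T)\in\mathbb R^d$ by
$$v_G(T)_h=d^{-(m-1)/4}\sum_c\ \mathbb E_Z\prod_{u=1}^V(T+\mathrm iZ)_{c_u}.\tag{2}$$
The sum is over colourings with $c(o)=h$ that are constant on each edge of $G$. The auxiliary tensor $Z$ is centered Gaussian with covariance $\Sigma$.

The expectation in (2) is the Wick product of the entries $T_{c_u}$. Explicitly, it is a sum over partial matchings of $[V]$, with a factor $-\Sigma_{c_uc_w}$ for each matched pair and a factor $T_{c_u}$ for each unmatched vertex.

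**Step 3: rotation.** With $\mathbb E_G$ denoting the average over all wirings, compute
$$M=\mathbb E_G\big[v_G(T')v_G(T)^\top\big],\qquad \hat Q\in\arg\max_{R\in O(d)}\langle M,R\rangle .$$
The maximizer is obtained from a singular value decomposition of $M$.

**Step 4: matching.** For exact recovery, solve the linear assignment problem
$$\min_{\tau\in S_n}\sum_i|y_i-\rho\hat Qx_{\tau(i)}|^2.$$
For almost exact recovery, match each $y_i$ to the nearest point $\rho\hat Qx_j$.

**Cost.** Step 1 takes time $nd^{O(1)}$. Each entry of $M$ is an explicit polynomial in $(T,T')$ of degree at most $2V$. Its number of terms and the sum of the absolute values of its coefficients are both at most $d^{O(m)}$. So Steps 2 and 3 take time $n^{o(1)}$. The two versions of Step 4 take time $O(n^3)$ and $n^{2+o(1)}$.

**Equivariance.** The tensors do not depend on the order of the points. Contractions commute with $O(d)$, and the law of $Z$ is $O(d)$-invariant. Hence $v_G(R^{\otimes\Delta}T)=Rv_G(T)$ for all $R\in O(d)$.

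We may therefore assume that $Q=I_d$ and $\pi=\mathrm{id}$ in the analysis. For the same reason, the matching results hold in the dot-product model: run the algorithm on any factorizations of the two Gram matrices.

## 3. Analysis for Gaussian tensors

In this section, $(T,T')$ is a centered *Gaussian* pair with covariances $\Sigma$ and cross-covariance $r\Sigma$. Put $\kappa=d^{-2B-4}$.

**Proposition 4.** Assume (1) and let $r=\rho^\Delta$. Then $\mathbb EM=\mu I_d$ with $\mu\ge r^V$, and
$$\mathbb E\|M-\mu I_d\|_F^2\le\kappa\, r^{2V},\tag{3}$$
$$\mathbb E\|M-M^\top\|_F^2\le64\,m^2s^2\kappa\, r^{2V}.\tag{4}$$

We use the diagram formula [9, Theorem 3.12]. Take centered jointly Gaussian variables arranged in groups, and multiply the Wick products of the groups. The expectation is the sum, over perfect matchings with no pair inside a group, of the products of the covariances.

By invariance, $\mathbb EM$ commutes with $O(d)$. So it equals $\mu I_d$, where $\mu=d^{-1}\mathbb E_G\mathbb E\langle v_G(T),v_G(T')\rangle$. All terms in the diagram expansion of $\mu$ are nonnegative. The term that pairs every leg with its own copy equals
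$$d^{-1}d^{-(m-1)/2}d^{(m+1)/2}r^V=r^V.$$
Thus $\mu\ge r^V$.

### 3.1 The variance as a sum over diagrams

For independent uniform wirings $G$ and $H$,
$$\|M\|_F^2=\mathbb E_{G,H}\langle v_G(T),v_H(T)\rangle\langle v_G(T'),v_H(T')\rangle .$$
Give the four anchors the disjoint leg sets $L_1,L_2,L_1',L_2'$, in this order. Put $\Lambda=L_1\cup L_2$. A prime denotes the copy of an object in $\Lambda'=L_1'\cup L_2'$.

The first inner product joins the two roots. So the contractions on $\Lambda$ are described by the perfect matching
$$F=G\cup H\cup\{o_1o_2\},$$
which has $m$ edges. The contractions on $\Lambda'$ are described by $F'$.

A *diagram* is a perfect matching of the $4V$ vertices with no pair inside one anchor, together with a bijection between the legs of each matched pair. We regard it as a perfect matching $\iota$ of $\Lambda\cup\Lambda'$.

Let $e(\iota)$ be the number of vertex pairs that join an unprimed vertex to a primed one. Let $\mathrm{cyc}(\iota,F)$ be the number of cycles of the multigraph $\iota\cup F\cup F'$, where a double edge counts as a cycle. Each cycle can be coloured in $d$ ways, so the diagram formula gives
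$$\mathbb E\|M\|_F^2=d\sum_\iota r^{e(\iota)}w(\iota),\qquad w(\iota):=\mathbb E_{G,H}\,d^{\,\mathrm{cyc}(\iota,F)-m}.$$

The diagrams that match $L_1$ with $L_1'$ and $L_2$ with $L_2'$ contribute exactly $\|\mathbb EM\|_F^2$. Call all other diagrams *mixed*. For every $r\in[0,1]$ we obtain
$$W(r):=\mathbb E\|M-\mathbb EM\|_F^2=d\sum_{\iota\text{ mixed}}r^{e(\iota)}w(\iota).\tag{5}$$
In particular, $W$ is nondecreasing on $[0,1]$.

### 3.2 The weight of one diagram

**Lemma 5.** Let $K=\{a\in\Lambda:\iota(a)\ne a'\}$, and suppose that $k=|K|\ge1$. If $3\le m\le d$, then
$$w(\iota)\le d^2\,(C_0k/m^2)^{k/4},\qquad C_0=34^4.$$

*Proof.* **Reduction to $K$.** The matching $\iota$ preserves $K\cup K'$. Let $J$ be the set of edges of $F$ with both ends in $K$. Let $U$ be the set of legs of $K$ not covered by $J$. Write $p=|J|$ and $q=|U|$, so that $k=2p+q$. We consider only sets $J$ that occur with positive probability.

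Each of the $m-p-q$ edges of $F$ that avoid $K$ lies, with its primed copy, on a cycle of its own. If $a\in U$ has $F$-partner $b\notin K$, replace the path $a,b,b',a'$ by a single edge $aa'$.

Call the $k$ edges of $J\cup J'\cup\{aa':a\in U\}$ *links*. Together with $\iota$, they form some number $\ell\ge1$ of cycles on $K\cup K'$. This number depends only on $J$, and
$$\mathrm{cyc}(\iota,F)-m=\ell-p-q.$$

A cycle has only one link exactly when that link is also a pair of $\iota$. This cannot happen for a link $aa'$, because $a\in K$. It cannot happen for a link inside one anchor, by the definition of a diagram. Only the two root edges remain, so at most two cycles have a single link.

Call a cycle *long* if it has at least four links, and *short* otherwise. Counting links gives $k\ge2\ell-2+2\,\#\{\text{long cycles}\}$. Hence
$$\delta:=k/2+1-\ell\quad\text{satisfies}\quad 0\le\#\{\text{long cycles}\}\le\delta\le k/2.$$
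Since $d\ge m$,
$$d^{\,\mathrm{cyc}(\iota,F)-m}=d^{1-\delta-q/2}\le d\,m^{-\delta-q/2}.\tag{6}$$

At most $q/2$ cycles use only links of the form $aa'$. So the number of short cycles that contain a link of $J\cup J'$ is at least
$$\ell-\delta-q/2=p+1-2\delta.\tag{7}$$

**Counting the sets $J$.** Fix $U$ and $\ell$, and hence $p$ and $\delta$. Start with $\iota$ on $K\cup K'$ and the links $aa'$ for $a\in U$. Build $J$ in $p$ steps. In each step, take the first uncovered leg $a\in K\setminus U$ in a fixed order, choose its partner $b$, and insert $ab$ and $a'b'$.

Before each step, the graph is a disjoint union of cycles and paths. The ends of the paths are the uncovered legs of $K\setminus U$ and their primed copies. A step closes at most two cycles. If it closes one, then beforehand either

1. a path joined $a$ to $b$, or $a$ to $b'$, or $a'$ to $b'$; or
2. a path joined $a$ to $a'$, and another joined $b$ to $b'$.

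In case 2, both paths already contain a link, because $a,b\in K$. The new cycle is then long.

So a step that closes a short cycle falls under case 1. Given the previous steps, it has at most two choices of $b$: follow the path from $a$ or from $a'$ to its other end, and remove any prime.

By (7), at least $p/2-\delta$ steps close a short cycle. There are at most $p/2+\delta$ other steps, each with at most $k$ choices. There are at most $2^p$ ways to specify which steps close a short cycle. Therefore
$$\#\{J\text{ with the given }U,\ell\}\le4^pk^{p/2+\delta}.\tag{8}$$

**The probability of $J$.** Put $N=(m-1)/2\ge m/3$. A uniform wiring contains $i$ prescribed disjoint edges with probability
$$\prod_{j=1}^i(2N-2j+1)^{-1}\le\frac{(N-i)!}{N!}\le(\mathrm e/N)^i\le(9/m)^i.$$
Allowing for the deterministic root edge, we get
$$\mathbb P(J\subseteq F)\le m(9/m)^p.\tag{9}$$

**Conclusion.** Multiply (6), (8) and (9), and use $k\le2m$ and $p,\delta\le k/2$. The contribution of a given pair $(U,\ell)$ to $w(\iota)$ is at most
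$$dm\,36^p\,k^{p/2}(k/m)^\delta m^{-k/2}\le d^2(6\sqrt2)^kk^{k/4}m^{-k/2}.$$
There are at most $k2^k\le4^k$ such pairs, and $24\sqrt2<34$. ∎

### 3.3 Proof of (3)

Call an unprimed vertex $u$ *displaced* if the diagram does not pair it with $u'$. Call it *twisted* if it is paired with $u'$ by a nonidentity bijection of legs. Suppose there are $j$ displaced and $t$ twisted vertices. A mixed diagram has $j\ge1$. Moreover,
$$e(\iota)\ge2V-j,\qquad \Delta j+2t\le k\le\min\{2m,\Delta(j+t)\}.$$
For large $m$ we have $C_0k/m^2\le2C_0/m\le1$. So Lemma 5 gives
$$w(\iota)\le d^2(2C_0/m)^{\Delta j/4}\,\big(C_0\Delta(j+t)\big)^{t/2}m^{-t}.$$

The displaced vertices and their primed copies are paired among themselves. Hence the number of diagrams with given $(j,t)$ is at most
$$\binom{2V}{j}(2j-1)!!\,(\Delta!)^j\binom{2V}{t}(\Delta!)^t\le(4m\Delta!)^j\frac{(2m\Delta!)^t}{t!}.$$
Substituting into (5) and using $r=\rho^\Delta$, we obtain
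$$\frac{W(r)}{r^{2V}}\le d^3\sum_{j\ge1}\Big(Cm\,(\rho^{-4}/m)^{\Delta/4}\Big)^j\sum_{t\ge0}\frac{C^t(j+t)^{t/2}}{t!}.$$

Since $(j+t)^t\le t!\,\mathrm e^{j+t}$, the inner sum is at most $\mathrm e^{j/2}\sum_t(C\sqrt{\mathrm e})^t/\sqrt{t!}$. The last series converges. By (1) and the choice of $\Delta$,
$$\frac{W(r)}{r^{2V}}\le Cd^3\sum_{j\ge1}\big(Cm^{1-\varepsilon\Delta/8}\big)^j\le Cd^3m^{1-\varepsilon\Delta/8}\le\kappa .$$
This proves (3). The same argument with $\rho=1$ gives $W(1)\le\kappa$.

### 3.4 Proof of (4)

Let $\psi(r)=\mathbb E\|M-M^\top\|_F^2$ for $r\in[0,1]$. The quantity inside the expectation has degree at most $2V$ in $T'$. By Wick's formula, $\psi$ is therefore a polynomial of degree at most $2V$.

At $r=1$ we have $T=T'$, so $M$ is symmetric and $\psi(1)=0$. Since $\mathbb EM$ is always symmetric,
$$0\le\psi(r)\le4W(r)\le4W(1)\le4\kappa.$$
Markov's inequality for polynomials states that $\max_{[0,1]}|f'|\le2(\deg f)^2\max_{[0,1]}|f|$. It gives
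$$\psi(r)\le32V^2\kappa(1-r).$$

Now take $r=\rho^\Delta$. If $1-r\le1/(4V)$, then $r^{2V}\ge1/2$, and so
$$\psi(r)\le64V^2(1-r)\kappa r^{2V}.$$
If $1-r>1/(4V)$, the same bound follows from $\psi(r)\le4\kappa r^{2V}$, which holds by (3). Finally, $1-r\le\Delta(1-\rho)\le\Delta s^2$ and $V^2\Delta\le m^2$. This proves (4) and completes the proof of Proposition 4. ∎

## 4. Proof of Theorem 1

**Gaussian coupling.** Return to the tensors of Step 1. The pair $\Theta=(T,T')$ equals $n^{-1/2}\sum_i\xi_i$, where the $\xi_i$ are i.i.d. centered vectors in dimension $P=2d^\Delta=n^{o(1)}$. Their coordinates have bounded fourth moments, so $\mathbb E|\xi_i|^3\le CP^{3/2}$. Let $\Gamma$ be a centered Gaussian vector with the same covariance. It obeys the same moment bound.

Let $f$ be 1-Lipschitz, and put $f_\eta(x)=\mathbb Ef(x+\eta g)$ with $g\sim N(0,I_P)$. Then $|f-f_\eta|\le\eta\sqrt P$. Gaussian integration by parts gives
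$$|D^3f_\eta(x)[u,u,u]|=\eta^{-2}\big|\mathbb E\langle\nabla f(x+\eta g),u\rangle(\langle g,u\rangle^2-|u|^2)\big|\le2\eta^{-2}|u|^3.$$
Replace the $\xi_i$ by Gaussian vectors one at a time. The Taylor terms of order at most two cancel in expectation, so
$$|\mathbb Ef(\Theta)-\mathbb Ef(\Gamma)|\le2\eta\sqrt P+CP^{3/2}\eta^{-2}n^{-1/2}.$$

Take $\eta=n^{-1/6}$. By Kantorovich–Rubinstein duality, there is a coupling with $\mathbb E|\Theta-\Gamma|\le n^{-1/6+o(1)}$. Under it, whp, $|\Theta-\Gamma|\le n^{-1/7}$ and $|\Gamma|\le P$.

By the degree and coefficient bounds in §2, the map $M$ is $d^{O(m)}$-Lipschitz on the ball of radius $P+1$. Also $\mu\ge\rho^m\ge d^{-m}$. Since $d^m=n^{o(1)}$, whp
$$\|M(\Theta)-M(\Gamma)\|_F\le\mu\,n^{-1/7+o(1)}.$$

Proposition 4 applies to $M(\Gamma)$, and $m^2\kappa\le d^{-2B-2}$. By Chebyshev's inequality, the matrix $M=M(\Theta)$ therefore satisfies, whp,
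$$\|M-\mu I_d\|_F\le\frac\mu2,\qquad \|M-M^\top\|_F\le\frac\mu2\big(sd^{-B}+n^{-1/8}\big).\tag{10}$$

**Rounding.** Write $M=M_++M_-$ for the symmetric and antisymmetric parts. By (10), $M_+\succeq(\mu/2)I_d$.

Put $E=\hat Q-I_d$. Optimality of $\hat Q$ gives $\langle M,E\rangle\ge0$, and orthogonality gives $E+E^\top=-E^\top E$. Hence
$$\frac\mu4\|E\|_F^2\le\frac12\operatorname{tr}(M_+E^\top E)=-\langle M_+,E\rangle\le\langle M_-,E\rangle\le\frac12\|M-M^\top\|_F\|E\|_F.$$
With (10), this gives $\|E\|_F\le sd^{-B}+n^{-1/8}$. ∎

## 5. Proof of Theorem 2

Apply Theorem 1 with $B=3$.

First suppose that $s\le n^{-1/10}$. Whp all $|x_i|$ and $|z_i|$ are at most $n^{o(1)}$, so
$$\max_i|\hat Q^\top y_i-\rho x_i|\le n^{-1/10+o(1)}.$$
For $i\ne j$ we have $\mathbb P(|x_i-x_j|\le t)\le t^d$. So whp all pairwise distances exceed $n^{-3/d}=n^{-o(1)}$. Every point then has its true partner as its unique nearest neighbour, and both versions of Step 4 return the identity.

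From now on $s>n^{-1/10}$. By Theorem 1, whp
$$\|\hat Q-I_d\|_{\rm op}\le s\gamma,\qquad\gamma:=d^{-2}.\tag{11}$$
The estimate $\hat Q$ depends on the data. We handle this by showing that, under (11), an error implies an event that does not involve $\hat Q$.

### 5.1 Exact recovery

We perturb the cycle argument of [4, 12]. Let $\tau\ne\mathrm{id}$ move exactly the $k$ indices in a set $S$. Let $X,Y,Z\in\mathbb R^{kd}$ be the concatenations of the $x_i$, $y_i$ and $z_i$ over $i\in S$. Put
$$w=\frac{\rho}{2s}(x_i-x_{\tau(i)})_{i\in S}.$$
Then $\rho\langle w,X\rangle=s|w|^2$ and $|Y|^2\le|X|^2+|Z|^2$.

Suppose that (11) holds and that $\tau$ costs no more than the identity. Then $\sum_{i\in S}\langle x_i-x_{\tau(i)},\hat Q^\top y_i\rangle\le0$, so $\langle w,Y\rangle\le s\gamma|w||Y|$. Dividing by $s$ gives
$$|w|^2+\langle w,Z\rangle\le\tfrac\gamma2\big(|w|^2+|X|^2+|Z|^2\big).\tag{12}$$

Let $\Xi$ be the right side of (12) minus the left side. The probability of (12) is at most $\mathbb E\mathrm e^\Xi$. Integrating over $Z$ gives
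$$\mathbb E\mathrm e^\Xi=(1-\gamma)^{-kd/2}\,\mathbb E\exp\big(-\tfrac\theta2|w|^2+\tfrac\gamma2|X|^2\big),\qquad\theta=2-\gamma-\frac1{1-\gamma}\ge1-3\gamma.$$

On a cycle of $\tau$ of length $h\ge2$, the quadratic form $|w|^2$ in $X$ has eigenvalues $(\rho^2/s^2)u_j$, each with multiplicity $d$. Here $u_j=\sin^2(\pi j/h)$ for $0\le j<h$, and $\sum_ju_j=h/2$.

For $u\in[0,1]$, Bernoulli's inequality gives $1+u\rho^2/s^2\ge(1+\rho^2/s^2)^u=s^{-2u}$. So this cycle contributes the factor
$$\prod_j\big(1-\gamma+\theta u_j\rho^2/s^2\big)^{-d/2}\le(1-3\gamma)^{-hd/2}s^{hd/2}.$$
Since $s^d=\mathrm e^{-\mathcal I}$, the probability of (12) is at most
$$(1-3\gamma)^{-kd}\mathrm e^{-k\mathcal I/2}\le(2\mathrm e^{-\mathcal I/2})^k.$$
At most $n^k$ permutations move exactly $k$ indices. The failure probability is therefore at most
$$o(1)+\sum_{k\ge2}(2n\mathrm e^{-\mathcal I/2})^k=o(1).$$
This proves (a).

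### 5.2 Almost exact recovery

Consider the likelihood ratio
$$\mathcal L(x,y)=s^{-d}\exp\Big(\frac{|y|^2}2-\frac{|y-\rho x|^2}{2s^2}\Big).$$
For $j\ne i$, we have $\mathbb E\mathcal L(x_j,y_i)=1$. For a true pair,
$$\log\mathcal L(x_i,y_i)=\mathcal I+(|y_i|^2-|z_i|^2)/2$$
has mean $\mathcal I$ and variance $\rho^2d$.

Fix $i$. With probability $1-o(1)$, (11) holds and $|y_i|,|z_i|\le2\sqrt d$. On this event, if $y_i$ is matched to some $j\ne i$, then
$$|y_i-\rho x_j|\le s|z_i|+2s\gamma|y_i|\le s\big(|z_i|+4d^{-3/2}\big).$$
It follows that $\log\mathcal L(x_j,y_i)\ge\log\mathcal L(x_i,y_i)-1$.

Put $b=(\mathcal I-\log n)/2$. By assumption $b/(\rho\sqrt d)\to\infty$, and $\rho\sqrt d\to\infty$ by (H). Chebyshev's and Markov's inequalities give
$$\mathbb P\big(\log\mathcal L(x_i,y_i)<\log n+b\big)\le\rho^2d/b^2=o(1),$$
$$\mathbb P\big(\exists j\ne i:\ \log\mathcal L(x_j,y_i)\ge\log n+b-1\big)\le\mathrm e^{1-b}=o(1).$$

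So the expected number of errors is $o(n)$, and whp there are $o(n)$ errors. To obtain a permutation, keep one preimage of each value used and assign the remaining indices arbitrarily. This at most doubles the number of errors, which proves (b). ∎

## 6. Evidence that the exponents are optimal

Low-degree calculations for this and related models appear in [8, 13, 16]. We include a short one to compare its exponent with ours.

Let $\rho<1$, and let $\pi$ and $Q$ be uniformly random. Let $\mathcal R$ be the likelihood ratio of the model against two independent Gaussian clouds. Write $\mathcal R^{\le D}$ for its orthogonal projection, under the independent law, onto polynomials of degree at most $D$.

**Proposition 6.** If $D\rho^4\to0$, then $\|\mathcal R^{\le D}\|_2^2=1+o(1)$.

*Proof.* For fixed $(\pi,Q)$, Mehler's formula writes the likelihood ratio as the sum over $k$ of $\rho^k$ times the reproducing kernel of the $k$th Hermite space on $\mathbb R^{nd}$. Averaging over $S_n\times O(d)$ replaces each kernel by that of the invariant subspace $\mathcal H_k$. Thus
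$$\|\mathcal R^{\le D}\|_2^2=\sum_{2k\le D}\rho^{2k}\dim\mathcal H_k.$$

As a representation, the $k$th Hermite space is isomorphic to the space of homogeneous polynomials of degree $k$. By the first fundamental theorem of invariant theory, $O(d)$-invariant polynomials are polynomials in the inner products. Hence $\mathcal H_k=0$ for odd $k$, and $\dim\mathcal H_{2h}$ is at most the number of multigraphs with $h$ edges on $2h$ vertices, with loops allowed. For $h\ge1$, this number is at most
$$\binom{2h^2+2h-1}{h}\le(11h)^h.$$
Only $h\le D/4$ occurs, so the sum lies between $1$ and $\sum_{h\ge0}(3D\rho^4)^h$. ∎

In particular, polynomials of degree $(\log n)^{1+\varepsilon}$ have vanishing advantage in detecting the correlation when $\rho^2=O((\log n)^{-1/2-\varepsilon})$. If $d\ge(\log n)^{3/2+\varepsilon}$, this covers the whole range $\mathcal I=O(\log n)$, because $\rho^2\le2\mathcal I/d$.

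This is not a proof of computational hardness. It suggests that a computational gap opens at $d=(\log n)^{3/2+o(1)}$. Corollary 3 proves that there is none below that dimension.
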